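\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cl}{\operatorname{cl}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\gen}[1]{\langle #1\rangle}

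\begin{document}

\title{Existential topologies without adjoints\\ and the classification of existential fibred sites}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Caramello's existential topology to indexed categories with arbitrary topologies on their fibres, assuming nothing about the transition functors, and give necessary and sufficient conditions for it to exist. We then classify the fibred sites which carry it, up to fibrewise Morita equivalence. Their fibred toposes are those with open transition morphisms satisfying a Beck--Chevalley condition on subobjects; equivalently, they are the compatible systems of hyperconnected quotients of the fibres of a relative topos. Each of them has a presentation whose transition functors admit cover-preserving left adjoints, though not always a subcanonical one. Finally, we deduce that the open geometric morphisms are precisely the hyperconnected quotients of local homeomorphisms.
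\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines when topologies on the fibres of an indexed category assemble into an existential topology on its total category, and which diagrams of toposes arise in this way.

Recall that Joyal and Tierney \cite{JT} described the internal locales of a presheaf topos on a cartesian category as the presheaves of frames whose transition maps have left adjoints subject to the Beck--Chevalley and Frobenius conditions. Caramello \cite{fibred} passed from frames to sites, over any base. Given a fibred site whose transition functors have left adjoints $\exists_f$, she declares a family in the total category to be covering when its transposes cover in the fibre. Her main theorem \cite[Theorem 5.1]{fibred} states that this defines a topology, the \emph{existential topology}, exactly when relative forms of the two conditions hold. The later work on this construction that we know of concerns preordered fibres \cite{W1,W2,AKW}. For indexed meet-semilattices over a base with pullbacks, Ferguson and Janelidze \cite{FJ} obtain a topology from a suitable class of indexed joins, without requiring all left adjoints to exist.

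The existence of the functors $\exists_f$ is a property of the chosen sites and not of their toposes. One would like to remove this hypothesis, and to find the invariant notion which existential fibred sites present.

In section \ref{sec:top} we remove every hypothesis on the transition functors: they need not have adjoints or be morphisms of sites. Theorem \ref{thm:existence} shows that an existential topology is unique and says exactly when it exists. Specializing it gives an exact form of Caramello's theorem (Theorem \ref{thm:adjoints}). Here one condition has to be added to the statement printed in \cite{fibred}, namely that the $\exists_f$ preserve covers.

Section \ref{sec:class} contains our main result, Theorem \ref{thm:main}. A fibred site has an existential topology if and only if the geometric morphisms between its fibres are open and satisfy a Beck--Chevalley condition on subobjects. This happens exactly when the fibres are compatible hyperconnected quotients of the fibres of a relative topos. The theorem also includes a converse to Caramello's construction: every such diagram of toposes comes from an existential fibred site in her sense. This answers, up to fibrewise Morita equivalence, the problem of intrinsic characterization mentioned in \cite[section 5.3]{fibred}.

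In section \ref{sec:univ} we give the universal property of the resulting relative topos, and in section \ref{sec:open} we apply the main theorem to characterize open geometric morphisms. The examples of section \ref{sec:ex} show that three natural strengthenings of the main theorem are false.

\section{Preliminaries}

\subsection*{Terminology}

All toposes are Grothendieck toposes. Sieves on large categories are formed in a larger universe.

An \emph{indexed site} over a category $\cC$ is a pseudofunctor $L:\cC^{\rm op}\to\mathbf{CAT}$ with a Grothendieck topology $J_c$ on each $L(c)$. Nothing is required of the transition functors $f^*=L(f)$. It is a \emph{fibred site} if the fibres are small-generated and the $f^*$ are morphisms of sites.

A \emph{fibred topos} $\EE$ is an indexed category whose fibres $\cE_c$ are toposes and whose transition functors are inverse images \cite[Expos\'e VI]{SGA4}. A fibred site $L$ determines a fibred topos with fibres $\Sh(L(c),J_c)$. If the latter is equivalent to $\EE$, we say that $L$ \emph{presents} $\EE$, and write $\ell:L\to\EE$ for the canonical indexed functor. With the canonical topologies, $\EE$ presents itself.

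We write $p:\cG(L)\to\cC$ for the fibration associated with $L$. Given a topology $J$ on $\cC$, the \emph{Giraud topology} on $\cG(L)$ is generated by the cartesian lifts of $J$-covering families \cite{CZ}. As in \cite{fibred}, $L$ is \emph{$J$-reflecting} if a family in $L(c)$ with common codomain covers whenever its images under the $f^*$ cover, for all $f$ in some $J$-covering sieve on $c$.

\subsection{Vertical sieves}

An arrow of $\cG(L)$ is \emph{vertical} if it lies over an identity. Every $u:y\to x$ over $f$ is uniquely of the form $\pi_f\alpha$, where $\alpha$ is vertical and $\pi_f:f^*x\to x$ is the cartesian arrow.

A \emph{vertical sieve} $R$ on $x$ is a sieve on $x$ in its fibre. We write $\overline R$ for its closure in the topology of the fibre, and $\Lambda(x)$ for the lattice of closed vertical sieves on $x$, with top element $\top$. The sieve of $\cG(L)$ generated by a family $R$ is denoted by $\gen R$. For a sieve $S$ of $\cG(L)$, we write $S^{\rm v}$ for its vertical part and $u^*S$ for its pullback along $u$. For $u:y\to x$ and a vertical sieve $R$ on $x$, put
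\[
u^{-1}R=(u^*\gen R)^{\rm v}.
\]

\begin{lemma}\label{lem:vert}
\begin{enumerate}[(a)]
\item The operation $u^{-1}$ preserves unions. If $v$ is vertical, then $v^{-1}$ is pullback in the fibre and $(uv)^{-1}=v^{-1}u^{-1}$.
\item The vertical sieve $\pi_f^{-1}R$ is generated by the arrows $f^*r$ for $r\in R$, and $\pi_f^*\gen R=\gen{\pi_f^{-1}R}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r$ and $rs$ are vertical then so is $s$. Hence $\gen R^{\rm v}=R$, and (a) follows from the definition. For (b), we have $\pi_f\circ f^*r=r\pi_f\in\gen R$. Conversely, let $\pi_ft=rs$ with $r\in R$. Then $s=\pi_ft'$ for some $t'$ over $p(t)$, and $t=f^*r\circ t'$ because $\pi_f$ is cartesian. So the $f^*r$ generate $\pi_f^*\gen R$.
\end{proof}

\subsection{Geometric morphisms}

We shall use the following standard facts, in which sites are small-generated and $l$ is the canonical functor from a site to its topos.

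\begin{enumerate}[(P1)]
\item For a sieve $R$ on $x$, let $[R]\le l(x)$ be the union of the images of its arrows. Then $[R]=[\overline R]$, the assignment $R\mapsto[R]$ commutes with pullback, and it is a bijection from closed sieves to subobjects of $l(x)$ \cite[III.7]{MM}.

\item A functor $F$ into a topos is \emph{flat} if, for each finite diagram $D$, the arrows to $\lim FD$ induced by the cones over $D$ are jointly epimorphic. Flat functors preserve the finite limits that exist. By Diaconescu's theorem, geometric morphisms to the topos of a site correspond to flat functors which are \emph{continuous}, that is, send covers to epimorphic families \cite[VII.7--9]{MM}. In particular, a functor between toposes is an inverse image if and only if it preserves finite limits and epimorphic families.

\item A geometric morphism $f$ is \emph{open} if the maps $f^*:\Sub(X)\to\Sub(f^*X)$ have left adjoints $f_!$ such that $t^{-1}f_!U=f_!(f^*t)^{-1}U$ for all $t:X'\to X$ \cite[IX.6]{MM}. Open morphisms include the local homeomorphisms $\cF/W\to\cF$ and are stable under composition. Open morphisms and open surjections are stable under pullback \cite[Chapter VII]{JT}, \cite[C3.1]{elephant}.

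\item A geometric morphism $h$ is \emph{hyperconnected} if $h^*$ is fully faithful with image closed under subobjects and quotients. Equivalently, the canonical arrow $\Omega\to h_*\Omega$ is invertible \cite[A4.6.6]{elephant}. So $h$ is hyperconnected if and only if $\Sub(X)\to\Sub(h^*X)$ is bijective for all $X$, or just for $X$ in a generating family.

\item Let $\Phi$ be a functor between sites which is faithful, is surjective on objects, and preserves and reflects covering families. Suppose that for each $t:\Phi m\to\Phi m'$ there is a cover $\{s_i\}$ of $m$ such that each $t\circ\Phi s_i$ is the image of an arrow from the domain of $s_i$ to $m'$. Then $\Phi$ is a morphism of sites inducing an equivalence of toposes. This is a case of the Comparison Lemma \cite[section 2]{KM}, \cite[section 11]{Shulman}, \cite[section 5]{dense}.
\end{enumerate}

\section{Existential topologies on indexed sites}\label{sec:top}

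Caramello showed that the toposes of sheaves on the fibres of an existential fibred site are hyperconnected quotients of the fibres of its existential topos \cite[Proposition 5.7(iv)]{fibred}. The property of closed sieves behind her proof makes sense without adjoints, and we take it as our definition.

\begin{defn}\label{def:ext}
An \emph{existential topology} for an indexed site $L$ is a Grothendieck topology $K$ on $\cG(L)$ such that, for every object $x$, the map $S\mapsto S^{\rm v}$ is a bijection from the $K$-closed sieves on $x$ onto $\Lambda(x)$.
\end{defn}

\begin{defn}
An \emph{image} of an arrow $u:y\to x$ of $\cG(L)$ is an element $\im(u)\in\Lambda(x)$ such that, for every vertical sieve $R$ on $x$,
\[
u^{-1}R\text{ is covering}\iff\im(u)\subseteq\overline R.
\]
Images are unique when they exist. For a family $S$ of arrows to $x$, we put $\im(S)=\bigvee_{u\in S}\im(u)$.
\end{defn}

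\begin{lemma}\label{lem:im}
Suppose that every arrow of $\cG(L)$ has an image.
\begin{enumerate}[(a)]
\item For $v$ vertical and $R$ closed, $\im(v)\subseteq R$ if and only if $v\in R$.
\item For every arrow $w$, the sieve $\overline{w^{-1}R}$ depends only on $\overline R$. Hence $R\mapsto\overline{w^{-1}R}$ preserves joins of closed vertical sieves.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sieve $v^{-1}R$ covers if and only if $v\in\overline R$.

(b) A vertical arrow $v$ belongs to $\overline{w^{-1}R}$ if and only if $(wv)^{-1}R$ covers, that is, $\im(wv)\subseteq\overline R$. The last assertion follows since $w^{-1}$ preserves unions.
\end{proof}

The second condition below is modelled on the sieve forms of the relative Beck--Chevalley condition in \cite{fibred,W2}.

\begin{thm}\label{thm:existence}
An indexed site $L$ over any category has an existential topology if and only if
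\begin{enumerate}[(E1)]
\item every arrow of $\cG(L)$ has an image, and
\item $\overline{w^{-1}\im(u)}=\im(w^*\gen u)$ for all arrows $u,w$ with common codomain.
\end{enumerate}
The existential topology is then unique: a family $S$ covers if and only if $\im(S)=\top$. In particular, a vertical family covers if and only if it covers in its fibre.
\end{thm}

\begin{proof}
Let $K$ be an existential topology, with closure operation $\cl$, and put $\rho(S)=(\cl S)^{\rm v}$. The bijection of Definition \ref{def:ext} preserves intersections, so it is an order isomorphism. Therefore $\rho$ sends unions to joins, and $\cl S\subseteq\cl S'$ if and only if $\rho S\subseteq\rho S'$. Since $\cl\gen R$ is the least closed sieve whose vertical part contains $R$, we have $\rho\gen R=\overline R$. Closure commutes with pullback, so $\rho(\alpha^*S)=\alpha^{-1}\rho(S)$ for vertical $\alpha$. For $w=\pi_f\alpha$, Lemma \ref{lem:vert} now gives
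\begin{equation}\label{eq:rho}
\rho(w^*\gen R)=\alpha^{-1}\rho\gen{\pi_f^{-1}R}=\alpha^{-1}\overline{\pi_f^{-1}R}=\overline{w^{-1}R}.
\end{equation}
Thus $u^{-1}R$ covers if and only if $u\in\cl\gen R$, that is, $\rho\gen u\subseteq\overline R$. This proves (E1), with $\im(u)=\rho\gen u$. It follows that $\im(S)=\rho\gen S$ for any family $S$, whence the description of the covers and the uniqueness of $K$. The sieves $\gen u$ and $\gen{\im(u)}$ have the same closure, hence so do their pullbacks along $w$. So \eqref{eq:rho}, with $R=\im(u)$, yields (E2).

Conversely, assume (E1) and (E2), and let $K$ consist of the sieves $S$ with $\im(S)=\top$. Taking the join of (E2) over $u\in S$ and using Lemma \ref{lem:im}(b), we get $\overline{w^{-1}\im(S)}=\im(w^*S)$ for every sieve $S$. By the definition of $\im(w)$, it follows that
\begin{equation}\label{eq:key}
w^*S\in K\iff\im(w)\subseteq\im(S).
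\end{equation}
Maximal sieves lie in $K$ because $\im(1)=\top$, and $K$ is stable under pullback by \eqref{eq:key}. If $S'\in K$ and $w^*S\in K$ for all $w\in S'$, then $\top=\im(S')\subseteq\im(S)$ by \eqref{eq:key}. So $K$ is a topology.

By \eqref{eq:key} again, $\cl S=\{w\mid\im(w)\subseteq\im(S)\}$, and Lemma \ref{lem:im}(a) gives $(\cl S)^{\rm v}=\im(S)$. Hence a closed sieve is determined by its vertical part, which lies in $\Lambda(x)$. Finally, let $R\in\Lambda(x)$. For $u\in\gen R$ the sieve $u^{-1}R$ is maximal, so $\im(u)\subseteq R$. Thus $R\subseteq(\cl\gen R)^{\rm v}=\im\gen R\subseteq R$, and $R$ is the vertical part of a closed sieve.
\end{proof}

For sites with adjoints, one implication of the next result is Proposition 5.4 of \cite{fibred}.

\begin{cor}\label{cor:giraud}
An existential topology for $L$ contains the Giraud topology of $J$ if and only if $L$ is $J$-reflecting.
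\end{cor}

\begin{proof}
Let $H$ be a $J$-covering sieve on $p(x)$. We have $\bigvee_{f\in H}\im(\pi_f)=\top$ if and only if every vertical sieve $R$ on $x$ for which all the $\pi_f^{-1}R$ cover is itself covering. Now apply Lemma \ref{lem:vert}(b).
\end{proof}

\subsection{The case of left adjoints}

Suppose that each $f^*$ has a left adjoint $\exists_f$. An arrow $u:y\to x$ over $f$ then factors as $\hat u\eta$, where $\eta:y\to\exists_fy$ is cocartesian and $\hat u$ is vertical. For vertical $v$ we have $\widehat{vu}=v\hat u$ and $\widehat{uv}=\hat u\circ\exists_fv$. For any $a$, the arrow $\widehat{ua}$ factors through $\hat u$.

Let $\hat S$ be the vertical sieve generated by the $\hat u$ for $u\in S$, and call $S$ an \emph{$\exists$-cover} if $\hat S$ is covering. These are the covers used in \cite{fibred}. We use the two conditions of that paper in the equivalent forms given in steps (1) and (2) of the proof of its Theorem 5.1:
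\begin{itemize}
\item \emph{relative Beck--Chevalley}: $t^*\gen\eta$ is an $\exists$-cover for $\eta$ cocartesian and $t$ cartesian;
\item \emph{relative Frobenius}: $t^*\gen\eta$ is an $\exists$-cover for $\eta$ cocartesian and $t$ vertical.
\end{itemize}
A fibred site satisfying both is called \emph{existential} in \cite{fibred}, and it is called \emph{open} if moreover the $\exists_f$ preserve covers.

\begin{thm}\label{thm:adjoints}
Let $L$ be an indexed site whose transition functors have left adjoints. The $\exists$-covers form a Grothendieck topology if and only if all the functors $f^*$ and $\exists_f$ preserve covers and the relative Beck--Chevalley and Frobenius conditions hold. This topology is then the existential topology of Definition \ref{def:ext}.
\end{thm}

\begin{proof}
Suppose that the $\exists$-covers form a topology. Each $\gen\eta$ is an $\exists$-cover, so the two relative conditions are instances of stability. Let $R$ be a covering vertical sieve. Then $\gen R$ is an $\exists$-cover. By stability and Lemma \ref{lem:vert}(b), the family $f^*R$ covers. By transitivity, the arrows $\eta r$ for $r\in R$ generate an $\exists$-cover, which means that $\exists_fR$ covers.

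Conversely, assume the conditions. We claim that $u^{-1}R$ covers if and only if $\hat u\in\overline R$. If $u^{-1}R$ covers, then so do the arrows $\exists_fv$ for $v\in u^{-1}R$. They satisfy $\hat u\circ\exists_fv=\widehat{uv}\in R$, so $\hat u\in\overline R$. If $\hat u\in\overline R$, then $\eta^{-1}\hat u^{-1}R$ covers, by Lemma \ref{lem:vert} and because $f^*$ preserves covers; and it is contained in $u^{-1}R$. This proves the claim. So (E1) holds, with $\im(u)$ the closed vertical sieve generated by $\hat u$, and $\im(S)$ is the closure of $\hat S$. By Theorem \ref{thm:existence}, only (E2) remains. Note that
\begin{equation}\label{eq:obs}
\text{if $v$ is vertical and $v^*S$ is an $\exists$-cover, then }v\in\im(S),
\end{equation}
since $v\hat b\in\hat S$ for all $b\in v^*S$.

Let $S$ be an $\exists$-cover and $\alpha$ a vertical arrow. For $\beta\in\alpha^{-1}\hat S$, write $\alpha\beta=\hat u\gamma$ with $u=\hat u\eta\in S$ and $\gamma$ vertical. Then $\beta^*\alpha^*S\supseteq\gamma^*\gen\eta$, so $\beta\in\im(\alpha^*S)$ by the Frobenius condition and \eqref{eq:obs}. As $\alpha^{-1}\hat S$ covers, $\alpha^*S$ is an $\exists$-cover. Together with the Beck--Chevalley condition, this shows that $t^*\gen\eta$ is an $\exists$-cover for \emph{every} arrow $t$.

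Now let $u=\hat u\eta$ and $w$ have the same codomain. By Lemma \ref{lem:im}(b), $\overline{w^{-1}\im(u)}$ is the closure of the sieve $Q$ of vertical arrows $v$ such that $wv=\hat ut$ for some $t$. For such $v$ we have $v^*w^*\gen u\supseteq t^*\gen\eta$, so $v\in\im(w^*\gen u)$ by \eqref{eq:obs}. For the opposite inclusion, let $wb=ua$ and write $b=\hat b\eta'$. As $\eta'$ is cocartesian, $\eta a=t\eta'$ for some $t$ over $p(w)$, and $w\hat b\eta'=\hat ut\eta'$ implies $w\hat b=\hat ut$. So $\hat b\in Q$, and (E2) holds.
\end{proof}

\begin{ex}\label{ex:openness}
Let $\cC$ be the poset $\{f:0\to1\}$. Let $L(0)=L(1)$ be a small cartesian category, with $f^*=\exists_f$ the identity and with topologies $J_1\subsetneq J_0$. This is a fibred site. Consider $\eta:(0,x)\to(1,x)$ and an arrow $t$ to $(1,x)$. The sieve $t^*\gen\eta$ is maximal if the domain of $t$ lies over $0$, and contains $(0,x')\to(1,x')$ if that domain is $(1,x')$. So both relative conditions hold. But $\exists_f$ does not preserve covers, and the $\exists$-covers do not form a topology.
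\end{ex}

\begin{remark}
Theorem 5.1 of \cite{fibred} must therefore be read with ``open existential'' in place of ``existential''. Openness is automatic for frames and for toposes with their canonical topologies, which are the main examples there. We recall it being part of the definition in \cite{talk} and \cite{W1}, and claim no novelty for the sufficiency of the amended conditions for fibred sites.
\end{remark}

\section{Existential fibred toposes}\label{sec:class}

From now on $(\cC,J)$ is a small-generated site. A relative topos $q:\cF\to\Sh(\cC,J)$ gives a flat continuous functor $A=q^*l:\cC\to\cF$. It also gives a fibred topos $E_q$, with fibres $\cF/Ac$ and pullback as transition functors. The domain of an object $X$ of $\cF/Ac$ will be written $|X|$.

\begin{defn}\label{def:exttopos}
A fibred topos $\EE$ is \emph{existential} over $(\cC,J)$ if:
\begin{enumerate}[(a)]
\item its transition morphisms are open;
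\item for all $f:d\to c$, $g:e\to c$, $X\in\cE_c$ and $U\le f^*X$,
\[
g^*f_!U=\bigvee_{fa=gb}b_!a^*U\qquad\text{in }\Sub(g^*X),
\]
where $a^*U$ is regarded as a subobject of $a^*f^*X\cong b^*g^*X$;
\item for every $J$-covering sieve $H$, the functors $f^*$ for $f\in H$ are jointly conservative.
\end{enumerate}
\end{defn}

Condition (c) is vacuous when $J$ is trivial.

\begin{defn}
A \emph{realization} of $\EE$ is a relative topos $q:\cF\to\Sh(\cC,J)$ with an indexed functor $h:\EE\to E_q$ whose components $h_c:\cE_c\to\cF/Ac$ are inverse images of hyperconnected morphisms. It is \emph{minimal} if the objects $|h_cX|$, for all $c$ and $X$, generate $\cF$.
\end{defn}

\begin{thm}\label{thm:main}
For a fibred topos $\EE$ over $\cC$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\EE$ is existential over $(\cC,J)$;
\item every fibred site presenting $\EE$ has an existential topology containing the Giraud topology;
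\item some fibred site presenting $\EE$ has such a topology;
\item $\EE$ has a realization;
\item $\EE$ is presented by a $J$-reflecting open existential fibred site in the sense of \cite{fibred}.
\end{enumerate}
The realization in (iv) can be taken to be minimal. The site in (v) can be taken to have finite limits in its fibres, preserved by the transition functors.
\end{thm}

The implication (ii)$\Rightarrow$(iii) holds because $\EE$ presents itself, and (v)$\Rightarrow$(iii) follows from Theorem \ref{thm:adjoints} and Corollary \ref{cor:giraud}. The four propositions below give (i)$\Rightarrow$(ii), (iii)$\Rightarrow$(iv), (iv)$\Rightarrow$(i) and (iv)$\Rightarrow$(v), together with the final assertions.

\subsection{Morita invariance}

\begin{prop}\label{prop:inv}
If $\EE$ is existential and $L$ presents $\EE$, then $L$ has an existential topology containing the Giraud topology. A family of arrows $u_i=\pi_{f_i}\alpha_i$ covers $x$ if and only if $\bigvee_i(f_i)_!\Im(\ell\alpha_i)=\ell x$.
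\end{prop}

\begin{proof}
Identify $\Lambda(x)$ with $\Sub(\ell x)$ by (P1). For $u=\pi_f\alpha:y\to x$, define
\[
u^\sharp:\Sub(\ell x)\to\Sub(\ell y),\qquad u^\sharp V=(\ell\alpha)^{-1}f^*V.
\]
These maps preserve joins. They are functorial in $u$, because the transition functors of $\EE$ preserve pullbacks. By Lemma \ref{lem:vert}, $[u^{-1}R]=u^\sharp[R]$. Put $U=\Im(\ell\alpha)$. Then $u^\sharp V=\top$ if and only if $U\le f^*V$, that is, $f_!U\le V$. Hence (E1) holds, with $\im(u)=f_!U$.

Functoriality gives $\im(ua)\le\im(u)$, so $\im\gen u=\im(u)$. Thus (E2) will follow from
\begin{equation}\label{eq:sharp}
w^\sharp\im(S)=\im(w^*S)\quad\text{for all sieves }S.
\end{equation}
If $wb\in S$ then $b^\sharp w^\sharp\im(S)=\top$, which proves the inequality $\ge$. The arrows $w$ satisfying \eqref{eq:sharp} are closed under composition. It therefore suffices to prove $w^\sharp\im(u)\le\im(w^*\gen u)$ for $w$ vertical and for $w=\pi_g$.

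Let $w$ be vertical. By openness, $w^\sharp\im(u)=f_!(f^*\ell w)^{-1}U$. By (P1), $(f^*\ell w)^{-1}U$ is the join of the $\Im(\ell\beta)$, over the vertical $\beta$ such that $f^*w\circ\beta$ factors through $\alpha$. For such $\beta$, the arrow $\pi_f\beta$ lies in $w^*\gen u$ and has image $f_!\Im(\ell\beta)$. Since $f_!$ preserves joins, the inequality follows.

Let $w=\pi_g$. Then $w^\sharp\im(u)=\bigvee_{fa=gb}b_!a^*U$ by Definition \ref{def:exttopos}(b). For each such pair $(a,b)$, consider
\[
a^*y\xrightarrow{a^*\alpha}a^*f^*x\cong b^*g^*x\xrightarrow{\pi_b}g^*x.
\]
This arrow has image $b_!a^*U$. It lies in $w^*\gen u$, because its composite with $\pi_g$ is $u\pi_a$. This proves (E2).

Finally, Definition \ref{def:exttopos}(c), applied to the monomorphisms $[R]\le\ell x$, shows that $L$ is $J$-reflecting. We conclude by Theorem \ref{thm:existence} and Corollary \ref{cor:giraud}.
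\end{proof}

\subsection{Realizations}

\begin{prop}\label{prop:real}
Let $L$ present $\EE$ and have an existential topology $K$ containing the Giraud topology. Then $\Sh(\cG(L),K)$ carries a minimal realization of $\EE$.
\end{prop}

\begin{proof}
Choose a small dense subcategory of $\cC$, and small dense subcategories of the fibres over its objects. The chosen objects cover every object of $\cG(L)$, so $(\cG(L),K)$ is small-generated. Let $\cF$ be its topos, $a_K$ the associated sheaf functor and $l_K$ the canonical functor. Since $K$ contains the Giraud topology, $p$ is a comorphism of sites. It induces $q:\cF\to\Sh(\cC,J)$, with $Ac=a_K\,\cC(p-,c)$ \cite{CZ}.

For $X\in\cE_c$, consider the presheaf $P_X=\cG(\EE)(\ell-,X)$ on $\cG(L)$. For $y\in L(d)$,
\[
P_X(y)=\coprod_{f:d\to c}\cE_d(\ell y,f^*X).
\]
It projects to $\cC(p-,c)$, and we let $h_cX$ be the resulting arrow $a_KP_X\to Ac$. For $g:e\to c$, the presheaf $P_{g^*X}$ is the pullback of $P_X$ along $\cC(p-,g)$. So $h$ is an indexed functor.

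The displayed formula shows that $h_c$ preserves finite limits. If $\{X_i\to X\}$ is epimorphic, then so is $\{f^*X_i\to f^*X\}$. Every element of $P_X(y)$ therefore lifts to the $P_{X_i}$ on a vertical cover of $y$, which is a $K$-cover. So $h_c$ preserves epimorphic families, and is an inverse image by (P2).

For $x\in L(c)$, the functor $\ell$ gives a map $\cG(L)(-,x)\to P_{\ell x}$. On $L(d)$, its summand indexed by $f$ is the canonical map from $L(d)(-,f^*x)$ to its associated sheaf. The map is thus locally injective and locally surjective along vertical covers. Hence $|h_c\ell x|\cong l_Kx$, naturally in $x$.

Under this isomorphism, $h_c$ sends $[R]\le\ell x$ to $[\gen R]\le l_Kx$. Now $R\mapsto\cl\gen R$ is the inverse of the bijection in Definition \ref{def:ext}. So $h_c$ is bijective on the subobjects of each generator $\ell x$, and (P4) shows that $h$ is a realization. It is minimal since the $l_Kx$ generate $\cF$.
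\end{proof}

For the next two propositions we fix a realization and identify $\cE_c$ with its essential image in $\cF/Ac$. This full subcategory is closed under finite limits, colimits, subobjects and quotients. The functor $f^*$ is pullback along $Af$, and $\cG(\EE)$ is a full subcategory of $(1_\cF\downarrow A)$.

\begin{prop}\label{prop:nec}
A fibred topos which has a realization is existential.
\end{prop}

\begin{proof}
Subobjects in the fibres may be computed in $\cF$. For $f:d\to c$, the map $\Sub(X)\to\Sub(f^*X)$ is pullback along the projection $Ad\times_{Ac}|X|\to|X|$. Its left adjoint $f_!$ takes images along this projection. Images are stable under pullback, so (a) holds.

In (b), the subobject $g^*f_!U$ is the image of $Ae\times_{Ac}|U|\to|g^*X|$. As $A$ is flat, the arrows $(Aa,Ab)$ to $Ad\times_{Ac}Ae$, for $fa=gb$, are jointly epimorphic. So are their pullbacks $|a^*U|\to Ae\times_{Ac}|U|$, and (b) follows by taking images in $|g^*X|$.

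Condition (c) holds because $A$ sends covering sieves to epimorphic families.
\end{proof}

\subsection{Constructing the left adjoints}

For a single open surjection, presentations with a cover-preserving left adjoint go back to Moerdijk \cite{Moerdijk}; see also \cite[C3.1]{elephant}. We need one presentation that works for all the arrows of $\cC$ at once. The difficulty is that an object of $\cE_d$, regarded as an object over $Ac$, need not have a largest quotient lying in $\cE_c$. We therefore equip each object with a finite set of quotients, and let the adjoints use only these.

For $t:Y\to X$ in $\cF$ and an equivalence relation $\theta$ on $X$, write $t^{-1}\theta$ for its pullback along $t\times t$. Put $\ker t=t^{-1}\Delta$, where $\Delta$ is the diagonal.

\begin{prop}\label{prop:construct}
A fibred topos $\EE$ which has a realization is presented by a $J$-reflecting open existential fibred site whose fibres have finite limits, preserved by the transition functors.
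\end{prop}

\begin{proof}
\emph{The fibration.} Let $\cM$ be the following category. An object is a triple $(d,y,T)$, where $y:Y\to Ad$ belongs to $\cE_d$ and $T$ is a finite set of equivalence relations on $Y$ in $\cF$ such that
\begin{equation}\label{eq:sep}
\ker y\wedge\bigwedge T=\Delta.
\end{equation}
An arrow $(d,y,T)\to(c,x,T')$, where $x:X\to Ac$, is a pair of arrows $f:d\to c$ and $t:Y\to X$ such that $xt=Af\circ y$ and $t^{-1}T'\subseteq T$. We call $t$ its \emph{underlying arrow}.

Given $g:e\to d$, let $\pi:Ae\times_{Ad}Y\to Y$ be the projection. Since $\ker(g^*y)\le\pi^{-1}\ker y$, we have
\[
\ker(g^*y)\wedge\bigwedge\pi^{-1}T=\ker(g^*y)\wedge\pi^{-1}\Big(\ker y\wedge\bigwedge T\Big)=\ker(g^*y)\wedge\ker\pi=\Delta.
\]
So $(e,g^*y,\pi^{-1}T)$ is an object. The arrow $(g,\pi)$ from it to $(d,y,T)$ is cartesian, because it is so in $\cG(\EE)$ and $(\pi t)^{-1}T=t^{-1}\pi^{-1}T$. Thus $\cM$ is the total category of an indexed category $M$, and forgetting $T$ gives an indexed functor $\Phi:M\to\EE$.

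\emph{The adjoints.} Fix $(d,y,T)$ and $f:d\to c$, and put $\kappa=\ker(Af\circ y)$. The quotient of $Y$ by an equivalence relation contained in $\kappa$ is an object over $Ac$. Call $\theta\in T$ \emph{admissible} if $Y/(\kappa\wedge\theta)$ belongs to $\cE_c$. Put
\[
\varepsilon=\kappa\wedge\bigwedge_{\theta\text{ admissible}}\theta,\qquad Z=Y/\varepsilon,
\]
with quotient map $\nu:Y\to Z$ and structure map $z:Z\to Ac$. Then $z$ is a subobject of the product in $\cF/Ac$ of the finitely many $Y/(\kappa\wedge\theta)$ with $\theta$ admissible. Hence $z\in\cE_c$.

Let $T_Z$ be the set of equivalence relations $\zeta$ on $Z$ with $\nu^{-1}\zeta\in T$. As $\nu$ is an epimorphism, $\nu^{-1}$ is injective, so $T_Z$ is finite. Every admissible $\theta$ contains $\varepsilon$, and is therefore $\nu^{-1}\zeta$ for some $\zeta\in T_Z$. It follows that $\nu^{-1}(\ker z\wedge\bigwedge T_Z)=\varepsilon=\nu^{-1}\Delta$. So $(c,z,T_Z)$ satisfies \eqref{eq:sep}, and $(f,\nu)$ is an arrow from $(d,y,T)$ to it.

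Let $(f,t):(d,y,T)\to(c,x,T')$ be any arrow over $f$. For $\theta'\in T'$, the relation $\theta=t^{-1}\theta'$ lies in $T$, and $\kappa\wedge\theta=t^{-1}(\ker x\wedge\theta')$. Thus $Y/(\kappa\wedge\theta)$ is a subobject of $X/(\ker x\wedge\theta')$, which is a quotient of $x$ in $\cF/Ac$. So $\theta$ is admissible. Consequently
\[
\varepsilon\le t^{-1}\Big(\ker x\wedge\bigwedge T'\Big)=\ker t,
\]
and $t=t'\nu$ for a unique $t'$. We have $xt'=z$, and $t'^{-1}T'\subseteq T_Z$ by the definition of $T_Z$. So $(f,t)$ factors through $(f,\nu)$ by a unique vertical arrow. This gives the left adjoint: $\exists_f(d,y,T)=(c,z,T_Z)$.

\emph{The fibres.} The terminal object of $M(d)$ is $(d,1_{Ad},\emptyset)$. The pullback of two arrows $(d,y_i,T_i)\to(d,y_0,T_0)$, $i=1,2$, is the pullback in $\cE_d$, equipped with the union of the inverse images of $T_1$ and $T_2$. It satisfies \eqref{eq:sep} because the two projections are jointly monic. The transition functors preserve finite limits, being right adjoints.

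Declare a family in $M(d)$ to be covering if its underlying arrows are jointly epimorphic. This is a topology, since $\Phi_d$ preserves pullbacks, and the transition functors preserve covers. The objects $(d,y,T)$ with $y$ in a fixed generating set of $\cE_d$ form a set. They cover every object $(d,x,T')$, since any $t:y\to x$ underlies an arrow from $(d,y,t^{-1}T'\cup\{\Delta\})$. So $M$ is a fibred site.

The functor $\Phi_d$ is faithful, and preserves and reflects covers. It is surjective on objects, as one may take $T=\{\Delta\}$. Given objects $(d,y,T)$ and $(d,x,T')$ and an arrow $t:y\to x$, the identity of $Y$ underlies a cover $(d,y,T\cup t^{-1}T')\to(d,y,T)$, and $t$ underlies an arrow from its domain to $(d,x,T')$. By (P5), $M$ presents $\EE$. It is $J$-reflecting because $A$ is continuous.

\emph{The conditions.} Since the arrows $\nu$ are epimorphisms, a sieve of $\cM$ is an $\exists$-cover if and only if its underlying arrows are jointly epimorphic. Such sieves satisfy the maximality and transitivity axioms. For stability, consider arrows $m_1\to m_0\leftarrow m_2$ over $f:d\to c$ and $g:e\to c$, with underlying objects $Y_1,Y_0,Y_2$. For $a:r\to d$ and $b:r\to e$ with $fa=gb$, the pullback of $a^*m_1\to(fa)^*m_0\leftarrow b^*m_2$ in $M(r)$ completes the given arrows to a commutative square in $\cM$. Its underlying object is
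\[
Ar\times_{(Ad\times_{Ac}Ae)}(Y_1\times_{Y_0}Y_2).
\]
As $A$ is flat, these objects jointly cover $Y_1\times_{Y_0}Y_2$. Letting $m_1\to m_0$ range over an $\exists$-cover, we see that its pullback to $m_2$ is an $\exists$-cover. So the $\exists$-covers form a topology, and $M$ is open and existential by Theorem \ref{thm:adjoints}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Morphisms to an existential topos}\label{sec:univ}

Let $\EE$ be an existential fibred topos and $K$ the existential topology on $\cG(\EE)$. Let $\cF_\EE=\Sh(\cG(\EE),K)$, with the realization $h$ of Proposition \ref{prop:real}. If $1_c$ denotes the terminal object of $\cE_c$, then $Ac=l_K1_c$ and $h_cX$ is the arrow $l_KX\to l_K1_c$.

\begin{defn}
Let $q:\cH\to\Sh(\cC,J)$ be a relative topos. An indexed functor $\varphi:\EE\to E_q$ is \emph{existential} if its components are inverse image functors which commute with the operations $f_!$ on subobjects.
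\end{defn}

The first part of the next theorem is a form of the relative Diaconescu theorem of \cite[Theorem 3.3]{fibred} and \cite{BC}, and its proof follows the method of the former. The second part completes our classification.

\begin{thm}\label{thm:univ}
The assignment $\gamma\mapsto\gamma^*h$ is an equivalence between the category of geometric morphisms $\gamma:\cH\to\cF_\EE$ over $\Sh(\cC,J)$ and the category of existential functors $\EE\to E_q$. Under it, hyperconnected morphisms correspond to realizations, and equivalences to minimal realizations.
\end{thm}

\begin{proof}
Put $B=q^*l$. By (P2), a morphism $\gamma$ over $\Sh(\cC,J)$ amounts to a flat continuous functor $F:\cG(\EE)\to\cH$ with a natural isomorphism $F1_c\cong Bc$. Arbitrary functors $F$ with such an isomorphism correspond, by $\varphi X=(FX\to F1_c\cong Bc)$, to functors $\varphi:\cG(\EE)\to(1_\cH\downarrow B)$ over $\cC$ preserving the terminal objects of the fibres. Natural transformations compatible with the isomorphisms correspond to vertical ones. We have to show that $F$ is flat and continuous if and only if $\varphi$ is an existential functor.

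Pullbacks in a fibre are pullbacks in $\cG(\EE)$, and $f^*X=1_d\times_{1_c}X$ in $\cG(\EE)$. So if $F$ is flat, then $\varphi$ is an indexed functor preserving finite limits in each fibre. Conversely, suppose the latter, and let $(X_i)$ be a finite diagram in $\cG(\EE)$ over $(c_i)$. For each cone $(k_i:e\to c_i)$, the limit of the $k_i^*X_i$ in $\cE_e$ is the vertex of a cone over $(X_i)$. The functor $F$ sends it to $Be\times_{\lim Bc_i}\lim FX_i$. These objects cover $\lim FX_i$ because $B$ is flat. Hence $F$ is flat.

Suppose now that $F$ is flat. By Proposition \ref{prop:inv}, vertical epimorphic families are $K$-covers, and so is the arrow $U\to f_!U$ over $f$, for each $U\le f^*X$. So if $F$ is continuous then $\varphi$ is existential. Conversely, if $\varphi$ is existential, then the image of $F(\pi_f\alpha)$ is $F(f_!\Im\alpha)$, and $\varphi_c$ preserves joins of subobjects. So $F$ is continuous, by the same proposition.

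A realization is an existential functor, since it is bijective on subobjects and commutes with the $f^*$. For $X\in\cE_c$, the map induced by $\varphi_c$ on subobjects is the composite
\[
\Sub(X)\xrightarrow{\ \cong\ }\Sub(l_KX)\xrightarrow{\ \gamma^*\ }\Sub(FX).
\]
By (P4), $\gamma$ is hyperconnected if and only if $\varphi$ is a realization. In that case $\gamma^*$ is fully faithful, and its image is closed under coproducts and quotients. So $\gamma$ is an equivalence if and only if the objects $FX$ generate $\cH$.
\end{proof}

\begin{cor}
An existential fibred topos has a unique minimal realization up to equivalence, and this is the existential topos of every fibred site presenting it. Thus, up to equivalence, existential fibred toposes over $(\cC,J)$ correspond to relative toposes $\cF\to\Sh(\cC,J)$ equipped with hyperconnected quotients $\cE_c\subseteq\cF/Ac$ which are stable under pullback along the arrows $Af$ and jointly generate $\cF$.
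\end{cor}

\begin{proof}
Combine Theorem \ref{thm:univ} with Propositions \ref{prop:real} and \ref{prop:nec}.
\end{proof}

\section{Open morphisms and local homeomorphisms}\label{sec:open}

We now show that openness is the only constraint on an individual transition morphism.

\begin{thm}
For a geometric morphism $k:\cE'\to\cE$, the following are equivalent:
\begin{enumerate}[(i)]
\item $k$ is open;
\item $k$ is, up to equivalence, induced by a transition functor of an open existential fibred site over a small category;
\item there are a topos $\cF$, an object $W$ of $\cF$ and a square, commuting up to isomorphism,
\[
\begin{array}{ccc}
\cF/W&\longrightarrow&\cF\\
\downarrow&&\downarrow\\
\cE'&\xrightarrow{\ k\ }&\cE
\end{array}
\]
whose top arrow is the canonical one and whose vertical arrows are hyperconnected.
\end{enumerate}
\end{thm}

\begin{proof}
(ii)$\Rightarrow$(iii). Apply Theorem \ref{thm:main} with $J$ trivial, and note that $\cF/Ad$ is a slice of $\cF/Ac$ for each arrow $d\to c$.

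(iii)$\Rightarrow$(i). This is the first paragraph of the proof of Proposition \ref{prop:nec}, with $W\to1$ in place of $Af$.

(i)$\Rightarrow$(ii). Let $\cC$ be the opposite of a skeleton of the category of finite sets and injections, with the trivial topology. Let $\cE_n$ be the $n$-fold fibre power of $\cE'$ over $\cE$. The projections make this a fibred topos over $\cC$, in which $\cE_1\to\cE_0$ is $k$. They are open, being composites of pullbacks of $k$. By Theorem \ref{thm:main}, it suffices to check Definition \ref{def:exttopos}(b).

Take $f:d\to c$, $g:e\to c$ and $U\le f^*X$, and put $V=f_!U$. Whenever $fa=gb$ we have $a^*U\le b^*g^*V$, so $b_!a^*U\le g^*V$. We show that equality holds for the pair $(a,b)$ given by the pushout $r$ of the two injections. Note that $\cE_r\simeq\cE_d\times_{\cE_c}\cE_e$.

The composite $\cE_d/U\to\cE_d/f^*V\to\cE_c/V$ is open by (P3). To see that it is a surjection, let $t:N\to V$, and let $N'\le N$ become the top subobject in $\cE_d/U$. This means that $(f^*t)^{-1}U\le f^*N'$, whence $N=t^{-1}f_!U=f_!(f^*t)^{-1}U\le N'$. By (P3), the pullback $\cE_r/a^*U\to\cE_e/g^*V$ of this open surjection is a surjection. Its inverse image sends $b_!a^*U\le g^*V$ to the top subobject. Therefore $b_!a^*U=g^*V$.
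\end{proof}

\section{Sharpness}\label{sec:ex}

The first example shows that the site in Theorem \ref{thm:main}(v) cannot be required to have subcanonical fibres, or to satisfy the ordinary Beck--Chevalley condition. It also gives fibred sites to which Theorem \ref{thm:existence} applies and the construction of \cite{fibred} does not.

\begin{ex}
Let $\cC=\{f:0\to1\}$, with the trivial topology. Let $\cE_0$ be the topos of $\ZZ$-sets, $\cE_1$ the topos of $\ZZ$-sets with finite orbits, and $f^*$ the inclusion. This fibred topos is realized in $\cF=\cE_0$, with $A$ constant at the terminal object. So every fibred site $L$ presenting it has an existential topology.

Suppose that $f^*:L(1)\to L(0)$ has a left adjoint. Since the objects $\ell y$ generate $\cE_0$, we can choose $y\in L(0)$ with an element $s\in\ell y$ and an equivariant map $\ell y\to\ZZ$. The orbit of $s$ is infinite, while its image under the unit $y\to f^*\exists_fy$ is fixed by some integer $n\ge1$. So the unit is not invertible. In other words, the Beck--Chevalley condition fails for the pullback of $f$ along itself.

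Suppose moreover that $J_0$ is subcanonical, so that $\ell$ is full on $L(0)$. For $x\in L(1)$ and $s'\in\ell x$, some equivariant map $\ell y\to\ZZ\to\ell x$ sends $s$ to $s'$. It comes from an arrow $y\to f^*x$, which factors through the unit. So $n$ fixes $s'$. Then no nonempty $\ell x$ maps to $\ZZ/2n$, although these objects generate $\cE_1$. This contradiction shows that no presentation with subcanonical fibres has left adjoints.
\end{ex}

The second example shows that openness of the transition morphisms alone does not give a presentation with left adjoints, even if one asks nothing of these adjoints.

\begin{ex}
Let $\cC$ have three objects, and non-identity arrows $f:d\to c$, $r_n:c\to e$ for $n\in\mathbb N$, and $g:d\to e$, with $r_nf=g$ for all $n$. Let $G$ be the profinite group $(\ZZ/2)^{\mathbb N}$. Take for $\cE_e$ the topos of $\ZZ/2$-sets, for $\cE_c$ that of continuous $G$-sets, and $\cE_d=\Set$. Let $f^*$ and $g^*$ be the forgetful functors, and $r_n^*$ restriction along the $n$-th projection. All these morphisms are open: the left adjoints on subobjects saturate a subset under the group action.

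Suppose that $L$ presents this fibred topos and that $\exists_f$ exists. As the objects $\ell x$ generate $\cE_e$, there are $x\in L(e)$ and a non-fixed element $s\in\ell x$. Put $y=g^*x$, so that $\ell y$ is the underlying set of $\ell x$. Let $s'\in\ell\exists_fy$ be the image of $s$ under the unit. For each $n$, the canonical isomorphism $y\cong f^*r_n^*x$ transposes to an arrow $\exists_fy\to r_n^*x$, which induces a $G$-map sending $s'$ to $s$. So the stabilizer of $s'$ lies in the kernel of every projection. It is therefore trivial and not open, which contradicts continuity.
\end{ex}

\end{document}
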